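# Exact information recovery from chiral pure state geometries in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiral pure states in AdS₃/CFT₂ are described in the bulk by multi-centered solutions with spinning particle sources. Their probe correlators have been studied for a circular shell in the geodesic approximation, with the conclusion that information returns only if the shell lies outside the neck of the throat.

We remove the geodesic approximation, the symmetry and the restriction on the depth. For any number of particles at arbitrary positions, the lowest frequency component of the scalar two-point function is exactly a weighted Bergman kernel. It never decays, it is at least as large as in the vacuum, and it determines the whole source distribution through an explicit formula.

We also count the geometries which agree outside the neck and which this component distinguishes at accuracy $\epsilon$. The logarithm of their number is asymptotic to a constant times $\log^3(1/\epsilon)$. We identify the constant and show that it grows linearly with the length of the neck.

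## 1 Introduction and summary

A correlator that decays forever signals information loss, since a unitary theory with a discrete spectrum cannot produce it [1]. In AdS₃/CFT₂ this happens in the classical geometry of a heavy primary [2], and one would like to know which pure states have classical geometries that do better.

Hulík, Raeymaekers and Vasilakis [3], building on [4], studied states created by a collection of chiral operators. The dual geometry is an overspinning BTZ throat capped off by spinning particles. For a continuous circular shell they evaluated the two-point function in the geodesic approximation. They found oscillations when the shell is outside the narrowest point of the throat, which we call the neck. For a shell behind the neck they concluded that the correlator decays and that quantum effects are needed. Discrete and less symmetric configurations were left as an open problem.

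In this paper we treat all of these configurations, using the wave equation for a scalar probe of dimension $\Delta=2h>2$. We assume only that $\Delta$ avoids a discrete set of values. Our results are as follows.

1. The lowest frequency in the two-point function is exactly $\Delta$, and it is isolated. Its coefficient is the Bergman kernel for the weight $e^{(\Delta-2)\Phi}$, where $\Phi$ is the Liouville field of the geometry.
2. This undamped term is bounded below by its vacuum value, whatever the number, masses and depth of the centers. In particular, a shell behind the neck does not give a decaying correlator.
3. Its boundary value determines the sources. For $\Delta\ge3$ the reconstruction obeys a stability bound that is the same for all states.
4. Among geometries that agree outside the neck, the number $\mathcal N(\epsilon)$ that it distinguishes at relative accuracy $\epsilon$ obeys
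$$
\log\mathcal N(\epsilon)\sim \frac{C_b}{24\pi^2}\,\log^3\frac1\epsilon .
$$
Here $C_b$ is a Bedford–Taylor capacity. At high left-moving temperature it lies between two constant multiples of the length of the neck.

As in [3], the states are above the black hole threshold only in the left-moving sector, and the probe is a free field on a classical background. We do not compute the higher frequencies.

Wave correlators are known for a single conical or spinning center [5,6] and for special superstrata [7]. The idea of detecting particles in AdS₃ with two-point functions goes back to [8]. Landau levels on timelike fibrations appear in [9], and the lowest twist states of AdS were described as a lowest Landau level in [10]. Our zero mode argument is that of Aharonov and Casher [11].

Recovering a weight from its Bergman kernel is a moment problem [12]. We solve it with Calderón's exponentials [13] and estimate the error in the manner of [14]. Counting distinguishable media is due to Mandache [15], and the order $\log^3(1/\epsilon)$ occurs in the planar Calderón problem [16]. Our sharp constant rests on a theorem of Bandtlow and Nivoche [17].

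The paper is organised as follows. Section 2 describes the geometries and section 3 computes the correlator. Section 4 reconstructs the state, and section 5 counts the distinguishable states. We conclude in section 6. Two appendices contain the analytic estimates.

## 2 Chiral multi-centered geometries

In this section we recall the solutions of [3,4] and state the properties that we will need. We set the AdS radius to one and write $\nabla^2=4\partial\bar\partial$, with $d^2z$ the area element on the unit disk $\mathbb D$.

### 2.1 Discrete and continuous states

The metric is
$$
ds^2=-(dt-A)^2+e^{-2\Phi}dz\,d\bar z,\qquad A=\mathrm{Im}(\partial\Phi\,dz), \tag{2.1}
$$
where
$$
\nabla^2\Phi+4e^{-2\Phi}=2\pi\mu,\qquad \Phi-\Phi_0\to0\ \text{ as }|z|\to1. \tag{2.2}
$$
Global AdS₃ corresponds to $\Phi_0=\log(1-|z|^2)$. The boundary light-cone coordinates are $x_+=\arg z$ and $x_-=2t-x_+$.

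A *discrete state* has source $\mu=\sum_{i=1}^N m_i\delta_{z_i}$ with $0<m_i<1$. Each center is a particle of equal mass and spin, near which $\Phi-m_i\log|z-z_i|$ is continuous.

A *continuous state* has as its source a finite positive measure with compact support and no atoms. Like the shell of [3], it is understood as a limit: we take discrete sources $\mu_N\to\mu$ weakly, with supports in a fixed compact subset of $\mathbb D$.

In appendix A we show that (2.2) has a unique solution in both cases, and that
$$
\Phi\le\Phi_0\le 0. \tag{2.3}
$$
We also show that in the continuum limit $\Phi_N\to\Phi$ in $L^1$, and uniformly on an annulus adjoining the boundary.

### 2.2 The throat and the shell

The overspinning BTZ geometry with $M-J=-1$ and $M+J=b^2$ is given by
$$
e^{\Phi_b}=\frac{2|z|}{b}\sin\Big(b\log\frac1{|z|}\Big),\qquad b=2\pi T_L . \tag{2.4}
$$
Its neck lies at $|z|=R\equiv e^{-\pi/2b}$ and has length $\pi b$ in the base metric.

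The shell of [3] sits at $|z|=\rho=e^{-y/b}$ with $0<y<\pi$. Outside it $\Phi=\Phi_b$, and inside
$$
e^{\Phi}=\frac{1-\lambda^2|z|^2}{\lambda},\qquad \lambda\rho=\sqrt{1+\frac{\sin^2y}{b^2}}-\frac{\sin y}{b}. \tag{2.5}
$$
The shell is behind the neck when $y>\pi/2$.

## 3 Two-point function in multi-centered backgrounds

We now find the bottom of the frequency spectrum of a probe. The calculation is possible without any rotational symmetry because the wave operator factorizes.

### 3.1 The probe field

Consider a discrete state and a minimally coupled scalar $\phi$ with mass squared $\Delta(\Delta-2)$. For $\phi=e^{-i\omega t}\psi(z,\bar z)$ the wave equation is $P_\omega\psi=0$, where
$$
P_\omega=-e^{2\Phi}(\nabla-i\omega A)^2-\omega^2+\Delta(\Delta-2). \tag{3.1}
$$
This operator acts on $L^2(e^{-2\Phi}d^2z)$. We take its Friedrichs extension from smooth functions supported away from the centers and the boundary. This imposes the usual regularity at the centers and normalizability at infinity.

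The two-point function, passed through a smooth frequency filter $\chi$, is
$$
G_\chi=\int_0^\infty d\omega\,\chi(\omega)\,e^{-i\omega(t-t')}\,\delta(P_\omega)(z,z'). \tag{3.2}
$$
The delta function is defined as a limit of narrow bump functions. When the slices of constant $t$ are spacelike, (3.2) is the usual sum over positive frequency modes, since $-\langle\psi,\partial_\omega P_\omega\psi\rangle$ is the Klein–Gordon norm.

The geometries (2.1) contain closed timelike curves near the centers. As in the single-center analysis of [6], we keep this region. We adopt (3.2), which needs no Cauchy surface, as the definition of the correlator.

### 3.2 The lowest frequency

The covariant derivatives are $D_z=\partial-\frac\omega2\partial\Phi$ and $D_{\bar z}=\bar\partial+\frac\omega2\bar\partial\Phi$. Away from the centers, the Liouville equation gives $[D_z,D_{\bar z}]=-\omega e^{-2\Phi}$. Therefore
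$$
P_\omega=Q_\omega+(\Delta-\omega)(\Delta+\omega-2),\qquad Q_\omega=-4e^{2\Phi}D_{\bar z}D_z. \tag{3.3}
$$
Writing $\psi=e^{\omega\Phi/2}\bar u$, we have
$$
\langle\psi,Q_\omega\psi\rangle=4\int|\bar\partial u|^2e^{\omega\Phi}d^2z,\qquad 
\langle\psi,\psi\rangle=\int|u|^2e^{(\omega-2)\Phi}d^2z. \tag{3.4}
$$
Thus $Q_\omega\ge0$, and $P_\omega$ is bounded below by a positive constant for each $0\le\omega<\Delta$. These frequencies do not contribute to (3.2).

Assume from now on that no $m_ih$ is an integer. In appendix B we prove three facts for $\omega$ near $\Delta$.

- The zero modes of $Q_\omega$ are the normalizable meromorphic functions $u$ with poles only at the $z_i$, of order at most $k_i=\lfloor m_ih\rfloor$.
- The rest of the spectrum of $Q_\omega$ lies above a positive constant independent of $\omega$.
- The kernel $\Pi_\omega(z,z')$ of the projector on the zero modes is continuous in $\omega$.

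By (3.3), there is then a $\gamma>0$ such that only the zero modes contribute for $\omega<\Delta+\gamma$. In that range
$$
\delta(P_\omega)=\frac{\delta(\omega-\Delta)}{2(\Delta-1)}\,\Pi_\Delta .
$$

Let $\mathcal H_\mu$ be the Hilbert space of these meromorphic functions at $\omega=\Delta$, with norm
$$
\|f\|_\mu^2=\frac{\Delta-1}{\pi}\int_{\mathbb D}|f|^2\,w\,d^2z,\qquad w=e^{(\Delta-2)\Phi}. \tag{3.5}
$$
Let $f_a$ be an orthonormal basis. For every filter supported in $(0,\Delta+\gamma)$ with $\chi(\Delta)=1$, we obtain the exact result
$$
\boxed{\;G_\chi=\frac{e^{-i\Delta(t-t')}}{2\pi}\,e^{h\Phi(z)+h\Phi(z')}K_\mu(z,z'),\qquad K_\mu(z,z')=\sum_a\overline{f_a(z)}f_a(z').\;} \tag{3.6}
$$
The function $K_\mu$ is the Bergman kernel of $\mathcal H_\mu$. In the vacuum it is $K_0=(1-\bar zz')^{-\Delta}$, and (3.6) reproduces the known lowest term of the AdS₃ propagator.

**Canonical normalization.** For $\psi=e^{h\Phi}\bar f$, the Klein–Gordon flux through a slice of constant $t$ is
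$$
\int\Big(2\Delta|\psi|^2e^{-2\Phi}-\tfrac12\nabla\Phi\cdot\nabla|\psi|^2\Big)d^2z=2(\Delta-1)\langle\psi,\psi\rangle .
$$
Here we integrated by parts and used $\psi(z_i)=0$. These modes therefore have positive norm, and normalizing them canonically also gives (3.6).

### 3.3 Absence of late-time decay

The boundary operator is $\mathcal O=\sqrt{2\pi}\lim_{|z|\to1}e^{-h\Phi}\phi$. We smear it over $x_+$ with a trigonometric polynomial $\eta$, and define
$$
\ell_\eta(f)=\lim_{r\to1}\int_0^{2\pi}\frac{dx_+}{2\pi}\,\eta(x_+)f(re^{ix_+}).
$$
This is a finite combination of Laurent coefficients of $f$ on an outer annulus, so it is continuous on $\mathcal H_\mu$. The smeared and filtered boundary correlator equals $e^{-i\Delta(t-t')}K_\mu[\eta]$, where
$$
K_\mu[\eta]=\sum_a|\ell_\eta(f_a)|^2=\sup_{f\in\mathcal H_\mu}\frac{|\ell_\eta(f)|^2}{\|f\|^2_\mu}. \tag{3.7}
$$
By (2.3), $\mathcal H_0\subset\mathcal H_\mu$ and $\|f\|_\mu\le\|f\|_0$. Hence
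$$
\boxed{\;K_\mu[\eta]\ge K_0[\eta]\quad\text{for every state and every }\eta.\;} \tag{3.8}
$$
In particular $K_\mu[1]\ge1$ at any depth of the cap.

Higher frequencies cannot cancel this term. The filter is a convolution in time, so if the full correlator tended to zero as a tempered distribution, the filtered one would do so too.

**The continuum limit.** Appendix B shows that $\gamma$ can be chosen independent of $N$. For large $N$ all the $k_i$ vanish. Moreover $w_N\to w$ in $L^1$, and $w_N/w\to1$ uniformly on an outer annulus. Inside that annulus, the maximum principle gives $\sup|f|\le C\|f\|_\mu$.

It follows that $\|f\|_{\mu_N}/\|f\|_\mu\to1$ uniformly in $f$. Thus (3.6)–(3.8) also hold for continuous states, with $\mathcal H_\mu$ consisting of holomorphic functions.

**Relation to the full CFT correlator.** A chiral state is invariant under the right-moving $SL(2,\mathbb R)$. Its CFT correlator therefore has the form
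$$
e^{-i\Delta(t-t')}\,\big(1-e^{-i(x_--x_-')}\big)^{-\Delta}\,\mathcal K(x_+,x_+'),
$$
which is also the form used in [3]. Its lowest frequency component is $\mathcal K$ itself. The boundary value of $K_\mu$ is thus the bulk prediction for the only function in the CFT correlator that symmetry leaves undetermined.

### 3.4 Specific examples

**The shell at any depth.** For (2.5) the monomials are orthogonal, so on the boundary
$$
K_\mu=\sum_{n\ge0}\frac{e^{-in(x_+-x_+')}}{\|z^n\|_\mu^2},
$$
with
$$
\frac{\|z^n\|_\mu^2}{\Delta-1}=\lambda^{-2n-\Delta}\!\int_0^{\lambda^2\rho^2}\!\!s^n(1-s)^{\Delta-2}ds+\Big(\frac2b\Big)^{\Delta-1}\!\!\int_0^y e^{-(2n+\Delta)s/b}\sin^{\Delta-2}\!s\;ds. \tag{3.9}
$$
Nothing special happens at $y=\pi/2$. Dropping the first integral and extending the second to $s=\pi$ changes (3.9) by $O(\rho^{2n})$. This gives
$$
\frac1{\|z^n\|_\mu^2}=\frac{b^{\Delta-1}e^{\pi(n+h)/b}}{2\pi\Gamma(\Delta)}\,\Big|\Gamma\Big(h+i\,\frac{n+h}b\Big)\Big|^2\Big(1+O(n^{\Delta-1}\rho^{2n})\Big).
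$$
These are the thermal weights at temperature $T_L$, sampled at discrete frequencies. The cap enters through the exponentially small correction.

The argument for decay in [3] is that geodesics do not penetrate beyond the neck. That is true of those which turn around in the uncapped throat. It is not true of the branch with $Q_+^2<2M+1$, in the notation of [3], which crosses the neck and reaches a shell at any depth.

**Orbifold centers.** Let $m_i=1-1/n_i$ with integers $n_i\geq2$, and let $h$ be an integer divisible by none of them. The base is then a quotient of the Poincaré disk by a Fuchsian group $\Gamma$, with uniformizing coordinate $Z(z)$.

The bound on the pole orders says precisely that $f\,dz^h$ lifts to a holomorphic differential. The classical Poincaré series for the Bergman kernel [18] then gives
$$
K_\mu(z,z')=\sum_{g\in\Gamma}\left[\frac{\overline{\partial Z(z)}\;\partial(g\circ Z)(z')}{\big(1-\overline{Z(z)}\;g(Z(z'))\big)^2}\right]^h . \tag{3.10}
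$$
Each term is a semiclassical left-moving vacuum block [19] in one channel. On the boundary its modulus is $e^{-\Delta L_g}$, with $L_g$ a renormalized geodesic length in the base. In this case the exact answer is the sum over channels [20] which [3] suggested as the origin of its competing saddles.

## 4 Recovering the geometry

The absence of decay is a weak test of information recovery. Even in the uncapped geometry (2.4), summing the thermal correlator over its angular images gives a function that is periodic up to a phase. We therefore ask whether the undamped term identifies the state.

This is not answered by the boundary stress tensor, which is the same for all shells of equal mass.

### 4.1 Reconstruction

The functionals $\ell_\eta$ separate the elements of $\mathcal H_\mu$, so they are dense in its dual. We can therefore invert (3.7):
$$
\|f\|_\mu^2=\sup_{\eta:\,K_\mu[\eta]\neq0}\frac{|\ell_\eta(f)|^2}{K_\mu[\eta]} . \tag{4.1}
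$$
Every entire function belongs to every $\mathcal H_\mu$. The boundary correlator thus gives the norm of each entire function and, by polarization, all their inner products.

For $\xi\in\mathbb C$ put $f_\xi=e^{i\bar\xi z/2}$. Then $\overline{f_{-\xi}}f_\xi=e^{i\,\mathrm{Re}(\bar\xi z)}$, so
$$
\hat w(\xi)\equiv\int_{\mathbb D}e^{i\,\mathrm{Re}(\bar\xi z)}\,w\,d^2z=\frac{\pi}{\Delta-1}\langle f_{-\xi},f_\xi\rangle_\mu . \tag{4.2}
$$
Fourier inversion gives $w$, and then
$$
\boxed{\;\Phi=\frac{\log w}{\Delta-2},\qquad \mu=\frac{1}{2\pi}\big(\nabla^2\Phi+4e^{-2\Phi}\big).\;} \tag{4.3}
$$
A single probe with $\Delta>2$ therefore determines the entire metric and all sources, including those behind the neck. At $\Delta=2$ the weight is identically one, and the construction fails.

### 4.2 Stability

Define the distance $d(\mu_1,\mu_2)$ as the least $\epsilon$ for which
$$
e^{-\epsilon}K_{\mu_1}[\eta]\le K_{\mu_2}[\eta]\le e^{\epsilon}K_{\mu_1}[\eta]\quad\text{for all }\eta. \tag{4.4}
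$$
We will show that, for $\Delta\ge3$ and any two states with $d(\mu_1,\mu_2)\le\epsilon<1$,
$$
\boxed{\;\|w_1-w_2\|_{L^2(\mathbb D)}\le\frac{11}{\log(1/\epsilon)}.\;} \tag{4.5}
$$
The constant does not depend on the number, masses or positions of the centers.

We first bound the gradient of the weight. Put $\kappa=\Delta-2\ge1$. For a discrete state, integration by parts and (2.3) give
$$
\int|\nabla w|^2=\frac\kappa2\int\nabla(w^2)\cdot\nabla\Phi=2\kappa\int e^{(2\kappa-2)\Phi}\le\frac{2\pi\kappa}{2\kappa-1}\le2\pi . \tag{4.6}
$$
There are no boundary terms. Indeed, $w^2|\nabla\Phi|$ is $O(|z-z_i|^{2\kappa m_i-1})$ near a center and $O((1-|z|)^{2\kappa-1})$ near the unit circle. The bound passes to continuous states by lower semicontinuity. It also holds for $w$ extended by zero to the plane.

Next, (4.1), (4.4) and $\|f\|_\mu\le\|f\|_0$ imply
$$
\big|\,\|f\|_{\mu_1}^2-\|f\|_{\mu_2}^2\big|\le\epsilon\|f\|_0^2
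$$
for entire $f$. The difference of the inner products is then bounded by $\epsilon\|f\|_0\|g\|_0$. Since $\|f_\xi\|_0\le e^{|\xi|/2}$, equation (4.2) gives
$$
|\hat w_1(\xi)-\hat w_2(\xi)|\le\tfrac\pi2\,\epsilon\, e^{|\xi|}.
$$

Finally, split the Plancherel integral at $|\xi|=\Lambda=\frac12\log(1/\epsilon)$ and use (4.6) for the tail:
$$
\|w_1-w_2\|_{L^2}^2\le\frac\pi{16}\Lambda^2e^{-2\Lambda}+\frac{8\pi}{\Lambda^2}\le\frac{8\pi+\pi/16}{\Lambda^2}.
$$
This proves (4.5).

## 5 Information behind the neck

We now determine how much information the undamped term carries at finite accuracy. Fix $\Delta>2$ and $b>0$. Let $\mathcal C$ be the set of continuous states with sources in $|z|\le R$ and with $\Phi=\Phi_b$ outside. All of them have the same metric from the boundary down to the neck.

Let $\mathcal N(\epsilon)$ be the largest number of states in $\mathcal C$ with mutual distances at least $\epsilon$. We will show that
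$$
\boxed{\;\lim_{\epsilon\to0}\frac{\log\mathcal N(\epsilon)}{\log^3(1/\epsilon)}=\frac{C_b}{24\pi^2}.\;} \tag{5.1}
$$
Here $C_b$ is the Bedford–Taylor capacity [21] of the set $E=\{(z,\bar z):|z|\le R\}$ in the bidisk $\mathbb D^2$:
$$
C_b=\sup\Big\{\int_E(dd^cv)^2:\ v\text{ plurisubharmonic on }\mathbb D^2,\ 0\le v\le1\Big\},\qquad dd^c=2i\partial\bar\partial .
$$

### 5.1 Counting distinguishable states

Put $L=\log(1/\epsilon)$ and $n=\lceil2L/\log(1/R)\rceil$, so that $R^n\le\epsilon^2$. We write $X\preceq Y$ when $X\le Cn^CY$ for a constant $C$ depending only on $b$ and $\Delta$. Such factors will change $\log\mathcal N$ by only $O(n^2\log n)$.

**Reduction to moments.** The norms $\|\cdot\|_\mu$ for $\mu\in\mathcal C$ are uniformly equivalent to $\|\cdot\|_0$. The upper bound is (2.3), and the lower bound comes from the common exterior. By (3.7) and (4.1),
$$
d(\mu_1,\mu_2)=\sup_f\big|\log\big(\|f\|^2_{\mu_1}/\|f\|^2_{\mu_2}\big)\big| .
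$$
This is comparable to the operator norm on $\mathcal H_0$ of the form $\int\bar fg\,\delta$, where $\delta=w_1-w_2$.

The function $\delta$ is bounded by one and supported in $|z|\le R$. Its moments $\delta_{jk}=\int z^j\bar z^k\delta\,d^2z$ therefore obey $|\delta_{jk}|\le\pi R^{j+k}$. Since $\|z^j\|_0^{-2}=\binom{j+\Delta-1}{j}$ grows polynomially,
$$
|\delta|_n\preceq d(\mu_1,\mu_2)\preceq|\delta|_n+\epsilon^2,\qquad |\delta|_n^2\equiv\sum_{j+k\le n}|\delta_{jk}|^2. \tag{5.2}
$$

**The range of the moments.** Let $V$ be the space of real-valued polynomials $p=\sum_{j+k\le n}p_{jk}z^j\bar z^k$. It has dimension $O(n^2)$ and carries two Euclidean norms,
$$
|p|_1^2=\sum|p_{jk}|^2,\qquad |p|_2^2=\int_{|z|<R}|p|^2(R^2-|z|^2)^3d^2z .
$$
Markov's inequality $\sup|\nabla p|\le n^2R^{-1}\sup|p|$ on the disk $|z|\le R$ gives
$$
\|p\|_{C^2}\preceq\sup_{|z|\le R}|p|\preceq|p|_2. \tag{5.3}
$$
The second bound holds because $|p|$ exceeds half its maximum on an interior disk of radius of order $n^{-2}$.

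Choose a basis that is orthonormal for $|\cdot|_1$ and orthogonal for $|\cdot|_2$. Let $s_1\ge s_2\ge\dots$ be the $|\cdot|_2$-norms of its elements. In the dual space $V^*$, the norm dual to $|\cdot|_1$ is $|\cdot|_n$. The unit ball dual to $|\cdot|_2$ is an ellipsoid $\mathcal E$ with semi-axes $s_m$.

As a reference state, take the flat cap $\Phi_*=\Phi_b(R)$ for $|z|\le R$. Its source is a positive constant density in this disk, together with a shell that is positive because $\Phi_b'(R)=1/R$. Each state in $\mathcal C$ defines the functional $p\mapsto\int p\,(w-w_*)$ on $V$. By (5.3), all these functionals lie in $Cn^C\mathcal E$.

Conversely, every element of $\mathcal E$ is given by integration against $q\,(R^2-|z|^2)_+^3$ for some $q\in V$ with $|q|_2\le1$. By (5.3), this function has a small $C^2$ norm after division by a sufficiently large $Cn^C$. Adding it to $w_*$ then keeps the source (4.3) positive and gives a state in $\mathcal C$. The realized functionals therefore include $(Cn^C)^{-1}\mathcal E$.

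An ellipsoid lies between two boxes whose sides differ by the factor $\sqrt{\dim V}$. Counting separated points in these boxes and using (5.2), we find
$$
\log\mathcal N(\epsilon)=\sum_m\log_+\frac{s_m}{\epsilon}+O(n^2\log n), \tag{5.4}
$$
where $\log_+=\max(\log,0)$.

**The semi-axes.** Consider the holomorphic functions on $\mathbb D^2$ that are bounded by one. Their Kolmogorov width $d_m$ is the least uniform error on $E$ with which they can all be approximated from one subspace of dimension less than $m$. Setting $s_m=0$ for $m>\dim V$, we have
$$
s_m\preceq d_m\preceq s_m+\epsilon^2. \tag{5.5}
$$

For the first inequality, a complex polynomial with $|p|_1\le1$ is bounded by $\sqrt{\dim V}$ on $\mathbb D^2$. The width of the set of such polynomials in the norm $|\cdot|_2$ is $s_m$, and this norm is dominated by the uniform norm on $E$.

For the second, truncate the Taylor series at degree $n$. The remainder on $E$ is $\preceq\epsilon^2$, and the truncation has $|p|_1\le1$ by Parseval's identity. Now project on the first $m-1$ basis vectors and use (5.3).

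Theorem 1.1 of [17] states that for a non-pluripolar compact set $E$ in a strictly hyperconvex domain $\Omega\subset\mathbb C^k$,
$$
\lim_{m\to\infty}m^{-1/k}\log(1/d_m)=2\pi\big(k!/C(E,\Omega)\big)^{1/k},
$$
where $C(E,\Omega)$ is the capacity. The bidisk is strictly hyperconvex, with defining function $\max(|z_1|,|z_2|)-1$. Our set $E$ is non-pluripolar because it contains an open subset of a totally real plane.

Hence $\log(1/d_m)\sim a\sqrt m$ with $a^2=8\pi^2/C_b$. By (5.4) and (5.5),
$$
\log\mathcal N(\epsilon)\sim\int_0^{L^2/a^2}(L-a\sqrt m)\,dm=\frac{L^3}{3a^2},
$$
which is (5.1).

### 5.2 Growth with the length of the neck

There is an absolute constant $c_1$ such that, for $b\ge1$,
$$
\frac{32}{e^{\pi/b}-1}\le C_b\le c_1b . \tag{5.6}
$$
Both sides grow linearly with the neck length $\pi b$.

For the upper bound, note that every isometry $g\in PSU(1,1)$ of the Poincaré disk extends to the automorphism $(z_1,z_2)\mapsto(g(z_1),\overline{g(\bar z_2)})$ of $\mathbb D^2$. Capacity is subadditive and invariant under automorphisms. The disk $|z|\le R$ has Poincaré area $\pi R^2/(1-R^2)\le b$, so it can be covered by $O(b)$ hyperbolic disks of fixed radius.

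For the lower bound we use the invariant Grauert tube function [22],
$$
v=\frac2\pi\arcsin\sqrt u,\qquad u=\Big|\frac{z_1-\bar z_2}{1-z_1z_2}\Big|^2 .
$$
Put $\sigma=-\log(1-u)$. Then $i\partial\bar\partial\sigma$ is the product of the two Poincaré metrics, and in that metric $|\partial\sigma|^2=2u$.

Away from the plane $z_2=\bar z_1$, the form $\partial\bar\partial v$ is a positive multiple of $\partial\bar\partial\sigma-\partial\sigma\wedge\bar\partial\sigma/(2u)$. It is therefore semipositive and degenerate. Since $v$ is continuous, nonnegative and zero on the plane, it is plurisubharmonic everywhere. The measure $(dd^cv)^2$ is supported on the plane and, by invariance, is a constant times its hyperbolic area.

To find the constant, set $z_{1,2}=\zeta_1\pm i\zeta_2$ and rescale around the origin. Then $v$ tends locally uniformly to $\frac4\pi|\mathrm{Im}\,\zeta|$, and Monge–Ampère measures converge under such limits. The mass of the limit per unit area is twice the area of its gradient image, namely $2\pi(4/\pi)^2=32/\pi$. Thus $C_b\ge32R^2/(1-R^2)$, which is the lower bound in (5.6).

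## 6 Discussion and outlook

We have computed exactly the lowest frequency component of the probe correlator in general chiral multi-centered geometries. It never decays, and it determines the state within this class. The neck is therefore not a boundary between geometries that return information and geometries that lose it.

What limits the recovery is accuracy. By (5.1) and (5.6), the information about the region behind the neck is of order $T_L\log^3(1/\epsilon)$ at high temperature. If $1/c$ corrections limit $\epsilon$ to an inverse power of $c$, this suggests that the classical calculation resolves only of order $\log^3c$ bits. This last step is a heuristic estimate, since we have not computed those corrections.

Several questions lie beyond our analysis.

- **Higher frequencies.** A minimally coupled field with regular boundary conditions at the centers need not respect the right-moving symmetry at higher frequencies. It would be useful to know which coupling to the particles restores it.
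- **The dual CFT.** Equation (3.10) expresses $K_\mu$ through vacuum blocks for orbifold centers. We have no such expression for general masses. Nor do we claim that the continuum limit, taken here at fixed $\Delta$, commutes with the geodesic limit $\Delta\to\infty$.
- **The black hole regime.** The factorization (3.3) uses a timelike Killing vector of constant norm, so our method does not apply to exteriors with $M>|J|$.

## A The Liouville field

Define
$$
U(z)=\int\log\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|\,d\mu(\zeta)\le0 ,
$$
and write $\Phi=\Phi_0+U+v$. We seek a continuous $v$ that vanishes on the unit circle and satisfies
$$
\nabla^2v=4e^{-2\Phi_0}\big(1-e^{-2U-2v}\big). \tag{A.1}
$$
By Jensen's inequality, $e^{-U}$ is in $L^p$ near any point that has a neighbourhood of mass less than $2/p$. All atoms are smaller than one, so $e^{-2U}\in L^p_{\rm loc}$ for some $p>1$.

The right side of (A.1) increases with $v$. The function $0$ is a subsolution and $-U$ is a supersolution. Solving with zero boundary values on disks that exhaust $\mathbb D$, and using interior elliptic estimates, we obtain a continuous solution with $0\le v\le-U$. Thus
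$$
\Phi_0+U\le\Phi\le\Phi_0 . \tag{A.2}
$$
The difference of two solutions is subharmonic where it is positive and vanishes on the boundary. The solution is therefore unique.

Now let $\mu_N\to\mu$ with $\mu$ free of atoms. For large $N$, all sufficiently small disks have uniformly small mass. Hence $\max_im_i\to0$, and for every fixed $p$ the functions $e^{-U_N}$ and $e^{-\Phi_N}$ are eventually bounded in $L^p_{\rm loc}$.

By (A.1) and (A.2), the $v_N$ are then bounded in $W^{2,2}_{\rm loc}$, so subsequences converge locally uniformly. Also $U_N\to U$ in $L^1$, and locally uniformly away from the sources. Every limit of the $v_N$ thus solves (A.1) for $\mu$, and equals $v$ by uniqueness. Finally $|U_N|\le C(1-|z|)$ near the boundary, so (A.2) makes the convergence of $\Phi_N$ uniform on an outer annulus.

## B Zero modes and the gap

Take $\omega>2$ close enough to $\Delta$ that $\beta_i=m_i\omega/2-k_i$ lies in $(0,1)$. Write $u=v/q$ with $q=\prod_i(z-z_i)^{k_i}$. The two integrals in (3.4) become $4\int|\bar\partial v|^2W_1$ and $\int|v|^2W_0$, where
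$$
W_1=e^{\omega\Phi}|q|^{-2},\qquad W_0=e^{-2\Phi}W_1 .
$$
Near a center, these weights are comparable to $|z-z_i|^{2\beta_i}$ and $|z-z_i|^{2\beta_i-2m_i}$. Near the boundary, they are comparable to $(1-|z|^2)^\omega$ and $(1-|z|^2)^{\omega-2}$.

**Zero modes.** Both $1/W_0$ and $1/W_1$ are locally integrable. Convergence in the form norm therefore implies convergence of $v$ and $\bar\partial v$ in $L^1_{\rm loc}(\mathbb D)$. A zero mode consequently obeys $\bar\partial v=0$ across the centers, and is holomorphic on $\mathbb D$.

Conversely, every holomorphic $v\in L^2(W_0)$ lies in the form domain. Near a center $|v|^2W_1$ is bounded, so a logarithmic cutoff costs arbitrarily little. A cutoff at $1-|z|^2\sim\tau$ costs at most $C\int_{1-|z|^2<2\tau}|v|^2W_0$, which tends to zero with $\tau$.

**The gap.** It suffices to solve $\bar\partial v_0=F$ with
$$
\int|v_0|^2W_0\le C\int|F|^2W_1 . \tag{B.1}
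$$
Indeed, taking $F=\bar\partial v$ makes $v-v_0$ a zero mode, and (B.1) then gives $Q_\omega\ge4/C$ on the complement of the zero modes. Choose $r_0<r_1<1$ with all centers inside $|z|<r_0$, and split $F$ at $|z|=r_1$.

For the outer part we use Hörmander's theorem [23]. For a smooth strictly subharmonic $\varphi$, it provides a solution with
$$
\int|v_0|^2e^{-\varphi}\le C\int|F|^2e^{-\varphi}/\partial\bar\partial\varphi .
$$
The choice $\varphi=-(\omega-2)\Phi_0$ gives (B.1) with the vacuum weights. The solution is holomorphic in $|z|<r_1$, so this estimate also bounds its maximum on $|z|\le r_0$. Since $W_0$ is integrable, (B.1) follows.

For the inner part, use a partition of unity so that the support of each piece stays away from all centers except one, say $z_i$. Take $v_0=(\pi z)^{-1}*F$. Hölder's inequality bounds $\|F\|_p$ by $\|F\|_{L^2(W_1)}$ whenever $2/p>1+\beta_i$. Young's inequality then bounds $\|v_0\|_{L^r(\mathbb D)}$ whenever $2/r>\beta_i$. Since $m_i<1$ and $\beta_i<1$, we can choose
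$$
\beta_i<2/r<\min(1,\,1+\beta_i-m_i).
$$
A second use of Hölder's inequality gives (B.1) near $z_i$. Near the other centers $v_0$ is bounded by a multiple of $\|F\|_1$. All constants are uniform for $\omega$ near $\Delta$.

In the continuum limit we eventually have $q=1$ and $W_0\le1$. By appendix A, $1/W_1$ is bounded in $L^3(|z|<r_1)$, and the weights are uniformly comparable to the vacuum ones for $|z|\ge r_0$. The same argument with $p=3/2$ and $r=2$, now without a partition of unity, gives a constant independent of $N$.

**Continuity of the projector.** Let $\ell$ be a finite combination of point evaluations away from the centers. Its squared norm is the supremum of $|\ell(v)|^2/\int|v|^2W_0$ over holomorphic $v$.

This is upper semicontinuous in $\omega$, by Montel's theorem and Fatou's lemma. It is also lower semicontinuous, because the supremum can be restricted to polynomials. These are dense, since the norm is equivalent on holomorphic functions to the one with weight $(1-|z|^2)^{\omega-2}$. Polarization now gives the continuity of $\Pi_\omega(z,z')$.
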